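# Optimal Bichromatic Spanners in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fung and Tóth proved that the complete bipartite graph on $n$ red and blue points in the plane has a $(3+\varepsilon)$-spanner with $O(n/\sqrt\varepsilon)$ edges. They gave a lower bound of $\Omega(n\log\log(1/\varepsilon))$ and asked for the tight bound. We show that it is $\Theta(n\log\min\{n,1/\varepsilon\})$. This includes $\varepsilon=0$: the best stretch possible for sparse spanners, exactly 3, is attained with $\Theta(n\log n)$ edges. The upper bounds hold for any number of colors. In $\mathbb R^d$ we improve the bound $O(n\varepsilon^{-(d-1)/2})$ to $O(n\varepsilon^{-(d-1)/4})$, and show that polynomial dependence on $1/\varepsilon$ is necessary for $d\ge4$.

## 1. Introduction

Let $S\subset\mathbb R^d$ be a set of $n$ points with a coloring $\chi$ that uses at least two colors. The graph $K(S)$ joins every two points $u,v$ of different colors by an edge of length $|uv|$. A subgraph $H\subseteq K(S)$ is a *$t$-spanner* if its shortest-path distance satisfies $d_H(u,v)\le t|uv|$ for every edge $uv$ of $K(S)$.

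Let $s_d(n,\varepsilon)$ be the least number such that every colored $n$-point set in $\mathbb R^d$ has a $(3+\varepsilon)$-spanner with at most that many edges. Implicit constants below depend only on $d$.

### Previous results

Bose, Carmi, Couture, Maheshwari, Morin and Smid [4] showed that any stretch below 3 can require $\Omega(n^2)$ edges. For fixed $\varepsilon>0$ they constructed $(3+\varepsilon)$-spanners with $O(n\log n)$ edges.

To our knowledge, the best previous bounds are those of Fung and Tóth [11]:

- $s_2(n,\varepsilon)=O(n/\sqrt\varepsilon)$, with construction time $O(\varepsilon^{-1/2}n\log n)$ for two colors.
- $s_d(n,\varepsilon)=O(n\varepsilon^{-(d-1)/2})$.
- $s_2(n,\varepsilon)=\Omega(n\log\log(1/\varepsilon))$ for $n=\Omega(\varepsilon^{-1/2})$.

They leave the tight dependence on $\varepsilon$ as an open problem. For stretch exactly 3, their lower bound gives $\Omega(n\log\log n)$. The best upper bound we know of in that case is the $O(n^{3/2})$ bound for general weighted graphs [1].

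### New results

**Theorem 1.** *For all $n\ge2$ and $0\le\varepsilon\le1/2$, with $1/0=\infty$,*
$$s_2(n,\varepsilon)=\Theta\big(n\log\min\{n,1/\varepsilon\}\big).$$
*More precisely:*

**(a)** *Every colored set $S$ of $n$ points in the plane has a 3-spanner with at most $19n\ln n+n$ edges. In this spanner, the endpoints of every edge $uv$ of $K(S)$ are joined by a walk of three edges, each of length at most $|uv|$.*

**(b)** *For $\varepsilon>0$, every such set has a $(3+\varepsilon)$-spanner with $O(n\log(1/\varepsilon))$ edges.*

**(c)** *Some two-colored planar set of $n$ points requires $\Omega(n\log\min\{n,1/\varepsilon\})$ edges.*

**(d)** *For two colors, a 3-spanner with $O(n\log n)$ edges can be computed in expected time $O(n\log^3n)$. A spanner as in (b) can be computed in expected time $O(n\log n+n\log^3(1/\varepsilon))$.*

The algorithms in (d) are Las Vegas algorithms for the real RAM with floor and logarithm. The algorithm of [11] is deterministic.

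**Theorem 2.** *Fix $d\ge2$ and let $0<\varepsilon\le1/2$.*

**(a)** *$s_d(n,\varepsilon)=O(n\varepsilon^{-(d-1)/4})$.*

**(b)** *If $d\ge4$ and $n\ge\varepsilon^{-d/4}$, then already for two colors*
$$s_d(n,\varepsilon)=\Omega\big(n\,\varepsilon^{-\max\{2,\lfloor d/4\rfloor\}/24}\big).$$
*Moreover, $s_4(n,0)=\Omega(n^{4/3})$.*

### Methods and credit

Our exact spanner combines Cohen's least-element lists [9], Clarkson–Shor counting [8], and vertex-to-cluster edges as in the 3-spanner of Baswana and Sen [2]. Related 3-hop spanners for unweighted geometric incidence graphs appear in [3]. Theorem 1(a) differs in that one graph serves all distance thresholds at once.

The reduction from $\log n$ to $\log(1/\varepsilon)$ uses a variant of $\Theta$-graphs [7, 12], and double stars as in [11]. As in [11], our lower bounds use point sets in which short paths have one or three edges.

We use textbook facts about planar Delaunay triangulations and range searching. In particular, $m$ points in the plane can be preprocessed in $O(m\log m)$ time for nearest-neighbor queries in $O(\log m)$ time.

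## 2. An exact 3-spanner

For a finite planar set $X$, let $D(X)$ be the set of pairs $\{x,y\}\subseteq X$ such that some closed disk meets $X$ in exactly $\{x,y\}$. For $X\subseteq S$, let $X^{-c}$ consist of the points of $X$ whose color is not $c$. Put
$$G(X)=\bigcup_c D(X^{-c}),$$
where $c$ ranges over all colors of $S$.

**Lemma 3.** *If $|X|\ge2$, then $|G(X)|\le9(|X|-1)$.*

*Proof.* Each witnessing disk can be enlarged slightly so that it remains a witness and has no point of $X$ on its boundary. A small perturbation of $X$ therefore loses no pair of $G(X)$. So we may assume that no three points are collinear and no four are cocircular.

A disk containing two given points contains a disk with both on its boundary. Hence, for every $Y\subseteq X$, the set $D(Y)$ is the edge set of the Delaunay triangulation of $Y$. In particular $|D(X)|\le3(|X|-1)$. Also $|D(Y)|\le|D(X)|$, because $D(Y)$ extends to a triangulation of $X$, and all triangulations of $X$ have the same number of edges.

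Let $e_c$ be the number of edges of $D(X)$ with an endpoint of color $c$. The other $|D(X)|-e_c$ edges all belong to $D(X^{-c})$. Since $|D(X^{-c})|\le|D(X)|$, we get $|D(X^{-c})\setminus D(X)|\le e_c$. Therefore
$$|G(X)|\le|D(X)|+\sum_c e_c\le3|D(X)|.\qquad\blacksquare$$

### Proof of Theorem 1(a)

Order $S$ uniformly at random as $p_1,\dots,p_n$. The *cluster* of $w=p_i$ is
$$C(w)=\{u\in S:\ \chi(u)\ne\chi(w),\ \text{and } |uw|<|up_j|\text{ for all }j<i\text{ with }\chi(p_j)\ne\chi(u)\}.$$
Call a pair $(w,v)=(p_i,p_j)$ with $i<j$ *admissible* if
$$\{w,v\}\in G(\{p_1,\dots,p_i,p_j\}).$$

The graph $H$ has two kinds of edges.

1. *Star edges.* Join each $w$ to every point of $C(w)$.
2. *Connectors.* For each admissible pair $(w,v)$, consider the points $u'\in C(w)$ with $\chi(u')\ne\chi(v)$. If there are any, choose one minimizing $\max\{|u'w|,|u'v|\}$ and add the edge $u'v$.

All these edges belong to $K(S)$.

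*Stretch.* Let $uv$ be an edge of $K(S)$. Let $w=p_i$ be the first point in the order with
$$\chi(w)\ne\chi(u)\quad\text{and}\quad|uw|\le|uv|.\tag{1}$$
Such a point exists because $v$ satisfies (1). By the choice of $w$, we have $u\in C(w)$. If $w=v$, then $uv\in H$ and we use the walk $u,v,u,v$.

Otherwise $v$ comes after $w$. The closed disk with center $u$ and radius $|uv|$ meets $\{p_1,\dots,p_i,v\}^{-\chi(u)}$ in exactly $\{w,v\}$. Thus $(w,v)$ is admissible. The point $u$ is a candidate for its connector, so the chosen point $u'$ satisfies
$$\max\{|u'w|,|u'v|\}\le\max\{|uw|,|uv|\}=|uv|.$$
Hence $u,w,u',v$ is a walk in $H$ whose edges all have length at most $|uv|$.

*Size.* Fix $u$ and list, in the random order, the points whose color differs from $\chi(u)$. The $j$-th of them is strictly closer to $u$ than all earlier ones with probability at most $1/j$. So the expected value of $\sum_w|C(w)|$ is at most $n(1+\ln n)$.

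Now fix $i<j$ and condition on the set $X=\{p_1,\dots,p_i,p_j\}$. Then $\{p_i,p_j\}$ is a uniformly random pair from $X$. By Lemma 3, the probability that $(p_i,p_j)$ is admissible is at most
$$9i\Big/\binom{i+1}2=\frac{18}{i+1}.$$
Summing over $i<j$, the expected number of admissible pairs is at most $18n\ln n$. Some order therefore gives at most $19n\ln n+n$ edges. $\blacksquare$

## 3. From $\log n$ to $\log(1/\varepsilon)$

Lemmas 4 and 5 hold in every fixed dimension.

For $u\in S$, let $\nu(u)$ be a nearest point of a different color, and let $\rho(u)=|u\,\nu(u)|$. Call an edge $uv$ of $K(S)$ *local* if
$$|uv|\le32\min\{\rho(u),\rho(v)\}.$$

**Lemma 4.** *There is a subgraph $H_0\subseteq K(S)$ with $O(n)$ edges and the following property. Let $t\ge3$ and $H_0\subseteq H\subseteq K(S)$. If $d_H(u,v)\le t|uv|$ for all local edges $uv$, then $H$ is a $t$-spanner.*

*Proof.* Let $\theta=1/10$. Choose a set $U$ of $O(1)$ unit vectors such that every direction is within angle $\theta/2$ of one of them. Let $\Gamma(a,e)$ be the closed cone with apex $a$, axis direction $e$, and half-angle $\theta$.

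Put every edge $u\nu(u)$ in $H_0$. Next, for each $u\in S$, each $e\in U$, and each apex $a\in\{u,\ u+4\rho(u)e\}$, consider the points of $S\cap\Gamma(a,e)$ whose color differs from $\chi(u)$. If there are any, join $u$ to one of them, $w$, that minimizes $\langle w,e\rangle$. This gives $O(n)$ edges.

We prove $d_H(u,v)\le t|uv|$ by induction over the edges of $K(S)$ in order of length. Local edges satisfy the bound by hypothesis. Let $uv$ be nonlocal, with $\rho(v)\le\rho(u)$. Choose $e\in U$ within angle $\theta/2$ of $v-u$. We claim that $H_0$ has an edge $uw$ with
$$w\in\Gamma(u,e),\qquad\langle w,e\rangle\le\langle v,e\rangle,\qquad|uw|\ge4\rho(v).\tag{2}$$

If $\rho(u)\ge4\rho(v)$, take the edge chosen for the apex $u$. It satisfies (2) because $|uw|\ge\rho(u)$.

Otherwise $|uv|>32\rho(v)>8\rho(u)$. Put $a=u+4\rho(u)e$, so that $|av|>|ua|$. In the triangle $uav$, the angle at $v$ is then at most the angle at $u$, which is at most $\theta/2$. The angle between $v-a$ and $e$ is the sum of these two angles. Hence $v\in\Gamma(a,e)\subseteq\Gamma(u,e)$. The edge chosen for the apex $a$ satisfies (2), because $|uw|\ge4\rho(u)\ge4\rho(v)$. This proves the claim.

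Let $h=\langle w-u,e\rangle$, and let $w'$ be the point of the segment $uv$ with $\langle w'-u,e\rangle=h$. Then $|uw'|\ge h$, $|ww'|\le2h\tan\theta$, and $h\ge|uw|\cos\theta$. Thus
$$|wv|\le|uv|-(1-2\tan\theta)h\le|uv|-(\cos\theta-2\sin\theta)|uw|\le|uv|-\tfrac34|uw|.$$

Let $v'=v$ if $\chi(v)\ne\chi(w)$, and let $v'=\nu(v)$ otherwise. Then $wv'$ is an edge of $K(S)$, and
$$d_H(v',v)=|v'v|\le\rho(v)\le|uw|/4.$$
It follows that $|wv'|\le|uv|-|uw|/2<|uv|$. By induction,
$$d_H(u,v)\le|uw|+t\big(|uv|-\tfrac12|uw|\big)+\tfrac14|uw|\le t|uv|.\qquad\blacksquare$$

Call a colored set $P$ *normalized* if it lies in an axis-parallel cube of side 4 and points of different colors are at distance at least $1/32$. Call $H\subseteq K(P)$ *$\varepsilon$-good* if
$$d_H(u,v)\le3|uv|+\varepsilon\quad\text{for every edge }uv\text{ of }K(P)\text{ with }|uv|\ge1.$$

**Lemma 5.** *Let $f\ge1$. If every normalized set $P\subset\mathbb R^d$ has an $\varepsilon$-good subgraph with at most $f|P|$ edges, then $s_d(n,\varepsilon)=O(fn)$.*

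*Proof.* For each $\lambda\in\{2^k:k\in\mathbb Z\}$ and each $j\in\mathbb Z^d$, define the *piece*
$$P_{\lambda,j}=\{p\in S:\lambda/32\le\rho(p)<2\lambda\}\ \cap\ 2\lambda\big(j+[0,2)^d\big).$$
Each point lies in $6\cdot2^d$ pieces, and each piece is normalized after scaling by $1/\lambda$. Let $H$ be the union of $H_0$ and an $\varepsilon$-good subgraph of each scaled piece. It has $O(fn)$ edges.

Let $uv$ be a local edge, and choose $\lambda$ with $\lambda\le|uv|<2\lambda$. Both $\rho(u)$ and $\rho(v)$ lie in $[\lambda/32,2\lambda)$. The coordinates of $u$ and $v$ differ by less than $2\lambda$. So some piece $P_{\lambda,j}$ contains both points, and
$$d_H(u,v)\le3|uv|+\varepsilon\lambda\le(3+\varepsilon)|uv|.$$
Now apply Lemma 4. $\blacksquare$

### Proof of Theorem 1(b)

Let $P\subset\mathbb R^2$ be normalized, with $m$ points and at least two colors. Partition its square into $N=O(\varepsilon^{-2})$ grid cells of diameter at most $\delta=\varepsilon/64$. Since $\delta<1/32$, every cell is monochromatic.

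Let $s=\lceil m/N\rceil$. Split the points of each cell into groups of size $s$ and at most one smaller group. The number $g$ of groups satisfies $g\le N+m/s\le2N$. Also $gs\le4m$: if $m\le N$ then $s=1$, and otherwise $s\le2m/N$.

Choose a representative from each group, and apply Theorem 1(a) to the representatives. For each resulting edge $xy$, join $x$ to every point in the group of $y$, and join $y$ to every point in the group of $x$. The number of edges is
$$O(sg\log g)=O(m\log(1/\varepsilon)).$$

Let $uv$ be an edge of $K(P)$, and let $x,y$ be the representatives of $u,v$. Theorem 1(a) gives a walk $x,w,w',y$ of length at most $3|xy|$. Then $u,w,w',v$ is a walk in our graph, of length at most
$$3|xy|+2\delta\le3|uv|+8\delta\le3|uv|+\varepsilon.$$
The graph is therefore $\varepsilon$-good, and Lemma 5 completes the proof. $\blacksquare$

## 4. The matching lower bound

We prove Theorem 1(c). Fix $k\ge1$. For $\sigma\in\{0,1\}^k$, define a red point and a blue point by
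$$r_\sigma=\Big(\frac13\sum_{i=1}^k\sigma_i100^{-2i},\ \ \sum_{i=1}^k\sigma_i100^{-i}\Big),\qquad b_\sigma=r_\sigma+(1,0).$$

Write $a_i=100^{-2i}$. The *excess* of an edge is its length minus 1, so $r_\sigma b_\sigma$ has excess 0. For $\sigma\ne\tau$, the *level* of $r_\sigma b_\tau$ is the first index $i$ with $\sigma_i\ne\tau_i$. The edge is *cheap* if $(\sigma_i,\tau_i)=(1,0)$, and *expensive* if $(\sigma_i,\tau_i)=(0,1)$.

**Lemma 6.** *A cheap edge of level $i$ has excess in $[a_i/10,\ a_i/5]$. An expensive edge of level $i$ has excess at least $3a_i/4$.*

*Proof.* Write $b_\tau-r_\sigma=(1+x,y)$ and $a=a_i\le10^{-4}$. Bounding the terms after index $i$ by geometric series gives
$$|y^2-a|\le\Big(\frac2{99}+\frac1{99^2}\Big)a,\qquad\Big|2x-\tfrac23(\tau_i-\sigma_i)a\Big|\le\frac a{9999},\qquad x^2\le a^2.$$
So $z=|r_\sigma b_\tau|^2-1=y^2+2x+x^2$ lies in $[0.3a,0.4a]$ for a cheap edge, and in $[1.6a,1.7a]$ for an expensive edge. The claim follows because $0.49z\le\sqrt{1+z}-1\le z/2$ for $0\le z\le0.01$. $\blacksquare$

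**Lemma 7.** *If $0\le\varepsilon\le10^{-4k-1}$, then every $(3+\varepsilon)$-spanner $H$ of these $2^{k+1}$ points has at least $k2^{k-1}$ edges.*

*Proof.* Let $1\le i\le k$, and let $\pi$ be a binary string of length $i-1$. Let $R_\pi$ be the set of red points whose index starts with $\pi1$. Let $B_\pi$ be the set of blue points whose index starts with $\pi0$. Both sets have size $2^{k-i}$. Let $E_\pi$ be the set of edges of $H$ between them. An edge determines its level and the common prefix of its endpoints, so the sets $E_\pi$ are pairwise disjoint.

We claim that for every $r\in R_\pi$ and $b\in B_\pi$, at least one of $r,b$ is incident to an edge of $E_\pi$.

The pair $rb$ is cheap and $\varepsilon\le a_i/10$. So $H$ has a path from $r$ to $b$ of length at most
$$(3+a_i/10)(1+a_i/5)<3+3a_i/4<5.$$
All edges have length at least 1 and $H$ is bipartite, so this path has one or three edges. If it has one edge, the claim holds.

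Otherwise write the path as $r,b_\tau,r_\sigma,b$. Each of its edges has excess less than $3a_i/4$. An edge of level $j<i$ has excess at least $a_j/10>a_i$, so no such edge occurs. Hence $\sigma$ and $\tau$ both start with $\pi$.

The middle edge cannot be an expensive edge of level $i$. Therefore $\tau_i=0$ or $\sigma_i=1$. In the first case $rb_\tau\in E_\pi$, and in the second case $r_\sigma b\in E_\pi$. This proves the claim.

By the claim, $E_\pi$ touches every point of $R_\pi$ or every point of $B_\pi$. Thus $|E_\pi|\ge2^{k-i}$, and
$$|E(H)|\ge\sum_{i=1}^k2^{i-1}2^{k-i}=k2^{k-1}.\qquad\blacksquare$$

Given $n$ and $\varepsilon$, take the largest $k\ge1$ with $2^{k+1}\le n$ and $\varepsilon\le10^{-4k-1}$. If there is no such $k$, then $\min\{n,1/\varepsilon\}\le10^5$, and the bound follows because a spanner is connected. Otherwise $k=\Omega(\log\min\{n,1/\varepsilon\})$.

Place $\lfloor n/2^{k+1}\rfloor$ translated copies of the construction at mutual distance at least 10. Put any remaining points at distance at least 10 from all copies. The paths used in Lemma 7 have length less than 5, so they cannot leave their copy. Each copy therefore contributes at least $k2^{k-1}$ edges, for a total of at least $kn/8$. This proves Theorem 1(c). $\blacksquare$

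## 5. Running time

We prove Theorem 1(d), starting with the construction of Section 2 for two colors. It suffices to serve the edges $uv$ with $u$ red and $v$ blue. Call $(w,v)$ *needed* if $w\ne v$ and, for some red $u$, the point $w$ is the first point satisfying (1). The stretch proof uses only the stars of blue points and the connectors of needed pairs.

**Data structure.** Given a list of $m$ points, build a balanced binary tree over the list. At each node, store a nearest-neighbor structure for its sublist. This takes $O(m\log^2m)$ time. In $O(\log^2m)$ time we can then find the first point of the list in a given open disk, or the point of a given prefix nearest to a query point. Build this structure for the blue points in their random order.

**Stars.** For a red point $u$, start with the first blue point. Repeatedly find the first blue point that is strictly closer to $u$ than the current one. This lists all $w$ with $u\in C(w)$, at one query each.

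**Needed pairs.** Fix a square $Q$ containing $S$ in its interior. For each blue point $v$, start with the polygon $V=Q$. For each blue $w$ preceding $v$, in order, we wish to intersect $V$ with the halfplane $\{x:|xv|\le|xw|\}$, and to report $(w,v)$ if $V$ changes.

The points that do not change $V$ can be skipped. For each vertex $q$ of $V$, store in a heap the first blue point $w$ with $|qw|<|qv|$, if there is one. The earliest point in the heap makes the next change. We stop when the heap is empty or this point comes after $v$. A change deletes a chain of vertices, found by walking from $q$, and creates at most two vertices. The amortized time per reported pair is thus $O(\log^2n)$.

Every needed pair is reported. Just before $w$ is processed, the witness $u$ is interior to $V$ and satisfies $|uw|\le|uv|$. So some point of $V$ near $u$ is strictly closer to $w$ than to $v$.

Every reported pair is admissible. Since $v$ is interior to $V$ and $V$ changes, the bisector of $v$ and $w$ contains an interior point $x$ of $V$. The closed disk centered at $x$ through $v$ and $w$ contains no blue point preceding $w$.

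**Connectors.** Sort each nonempty cluster $C(w)$ as $u_1,\dots,u_m$ by distance from $w$, and build the data structure on this list. For a reported pair $(w,v)$, put
$$\alpha_k=|u_kw|,\qquad\beta_k=\min_{j\le k}|u_jv|.$$
The optimal connector value is $\min_k\max\{\alpha_k,\beta_k\}$. Here $\alpha_k$ is nondecreasing and $\beta_k$ is nonincreasing. So the optimum occurs at the first $k$ with $\alpha_k\ge\beta_k$ or at its predecessor, or at $m$ if there is no such $k$. One descent of the tree finds this index, using one nearest-neighbor query per level. Two prefix queries then give the connector.

**Total for the exact spanner.** By Section 2, the total cluster size and the number of admissible pairs are $O(n\log n)$ in expectation. The expected time is therefore $O(n\log^3n)$. Repeat until the output has at most $2(19n\ln n+n)$ edges. By Markov's inequality each trial succeeds with probability at least $1/2$, so the expected time at most doubles.

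**The $(3+\varepsilon)$-spanner.** Nearest-neighbor queries give all $\nu(u)$ in $O(n\log n)$ time. For fixed $e$, the cone queries of Lemma 4 are planar dominance-minimum queries, in coordinates along the two boundary rays of the cone. One sweep answers them all in $O(n\log n)$ time. Sorting produces the pieces, cells and groups in $O(n\log n)$ time.

A piece with $m$ points has at most $\min\{m,O(\varepsilon^{-2})\}$ representatives, so its exact spanner takes expected time $O(m\log^3(1/\varepsilon))$. The pieces have total size $O(n)$. This completes the proof of Theorem 1. $\blacksquare$

## 6. Higher dimensions

### Proof of Theorem 2(a)

We use auxiliary points on hyperplanes, an idea from the Steiner spanners of Le and Solomon [13], together with sampling as in [2]. The auxiliary points are not vertices of our spanner.

By Lemma 5, it suffices to treat a normalized set $P$ with $m$ points and at least two colors. Consider the hyperplanes on which some coordinate is an integer multiple of $1/(3\sqrt d)$. Only $O(1)$ of them meet the cube containing $P$. Let $\delta=\sqrt\varepsilon/3$. Choose a set $Z$ of $O(\varepsilon^{-(d-1)/2})$ points such that every point of the cube on one of these hyperplanes is within distance $\delta$ of $Z$.

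For all $u,v\in P$ with $|uv|\ge1$, some $z\in Z$ satisfies
$$|uz|+|zv|\le|uv|+\varepsilon/3.\tag{3}$$
To see this, note that the middle third of $uv$ meets one of the hyperplanes at a point $z_0$. Take $z=z_0+h\in Z$ with $|h|\le\delta$, and let $e=(v-u)/|uv|$. The inequality $\sqrt{A^2+x}\le A+x/(2A)$, with $A\ge1/3$, gives
$$|uz|\le|uz_0|+\langle h,e\rangle+\tfrac32\delta^2,\qquad|zv|\le|z_0v|-\langle h,e\rangle+\tfrac32\delta^2.$$
Adding these proves (3).

*Construction.* For $z\in Z$, let $c_1(z)$ be a point of $P$ nearest to $z$. Let $c_2(z)$ be a point nearest to $z$ among those whose color differs from that of $c_1(z)$. For $u\in P$, let $c(u,z)$ be the first of $c_1(z),c_2(z)$ whose color differs from $\chi(u)$. It is nearest to $z$ among all points whose color differs from $\chi(u)$.

Sample each $z\in Z$ independently with probability $p=|Z|^{-1/2}$, and build $H$ as follows.

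1. For each sampled $z$, add shortest-path trees of $K(P)$ rooted at $c_1(z)$ and at $c_2(z)$.
2. Each $u\in P$ sorts $Z$ by $|u\,c(u,z)|$, breaking ties independently of the sample. It *processes* every $z$ before the first sampled one, or all of $Z$ if nothing is sampled. Processing $z$ adds the edges $u\,c(u,z)$ and $c_1(z)c_2(z)$.

The expected number of edges is at most
$$2mp|Z|+2m/p=O(m\varepsilon^{-(d-1)/4}).$$

*Stretch.* Let $uv$ be an edge with $|uv|\ge1$. Choose $z$ as in (3), and put $\ell=|uz|+|zv|$, $x=c(u,z)$ and $y=c(v,z)$. Then $|zx|\le|zv|$ and $|zy|\le|zu|$. Hence $|ux|$, $|xy|$ and $|yv|$ are all at most $\ell$.

If both $u$ and $v$ process $z$, then $ux,yv\in H$, and $x,y$ are equal or adjacent in $H$. So $d_H(u,v)\le3\ell$.

Otherwise, say $u$ does not process $z$. Then some sampled $z'$ has $|uw|\le|ux|\le\ell$, where $w=c(u,z')$. The shortest-path tree rooted at $w$ gives
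$$d_H(u,v)\le d_{K(P)}(u,w)+d_{K(P)}(w,v)\le2|uw|+|uv|\le3\ell.$$
Since $3\ell\le3|uv|+\varepsilon$, the graph is $\varepsilon$-good for every sample. $\blacksquare$

### Proof of Theorem 2(b)

We use Elekes's point–line configuration [10]. Write $[k]=\{1,\dots,k\}$. Take the $2k^3$ points $(x,y)\in[k]\times[2k^2]$, and the $k^3$ lines $y=ax+c$ with $(a,c)\in[k]\times[k^2]$. Each line contains $k$ of the points, and each point lies on at most $k$ of the lines. The incidence graph has $k^4$ edges and no 4-cycle.

Such incidence graphs are known to be realizable by points and unit balls in $\mathbb R^5$ (see [6]). We give an approximate realization in $\mathbb R^4$. Its first three coordinates are reminiscent of the construction in [5]. For $0<\eta\le1/k$, define
$$R(x,y)=\big(\eta^2x^2+\tfrac12\eta^4x^4,\ \ \sqrt2\,\eta x,\ \ \sqrt2\,\eta^3xy,\ \ \sqrt2\,\eta^2y\big),$$
$$B(a,c)=\big(1-\eta^2a^2-\tfrac12\eta^4a^4,\ \ -\sqrt2\,\eta^3ac,\ \ \sqrt2\,\eta a,\ \ \sqrt2\,\eta^2c\big).$$
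Expanding gives the identity
$$|R(x,y)-B(a,c)|^2=1+2\eta^4(y-ax-c)^2+\xi,\tag{4}$$
where
$$\xi=\eta^6\big[(x^2+a^2)(x^4+a^4)+2a^2c^2+2x^2y^2\big]+\tfrac14\eta^8(x^4+a^4)^2.$$
For our ranges of $x,y,a,c$, we have $0\le\xi\le15\eta^6k^6$.

Let $m$ be an integer with $1\le m\le d/4$, and set
$$\eta=\frac1{10\sqrt m\,k^3},\qquad\gamma=\frac{\eta^4}m=\frac1{10^4m^3k^{12}}.$$
The red points in $\mathbb R^{4m}\subseteq\mathbb R^d$ are all concatenations of $m$ vectors $R(x,y)$, scaled by $1/\sqrt m$. The blue points are formed in the same way from the vectors $B(a,c)$. Call a red–blue pair *incident* if the point lies on the line in each of the $m$ blocks. There are $(2^m+1)k^{3m}$ points and $k^{4m}$ incident pairs.

By (4), an incident pair has squared distance in $[1,1+0.15\gamma]$, and hence distance in $[1,1+0.075\gamma]$. Every other red–blue pair has distance at least $\sqrt{1+2\gamma}\ge1+\gamma/2$.

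Suppose $0\le\varepsilon\le\gamma/5$. Then
$$(3+\varepsilon)(1+0.075\gamma)<3+\gamma/2<5.$$
So a path of stretch at most $3+\varepsilon$ for an incident pair is either the edge itself or consists of three incident pairs. Consequently, in any subset of the points, an incident pair that lies on no 4-cycle of incident pairs is *forced*: it is an edge of every $(3+\varepsilon)$-spanner of that subset.

*The case $m=1$.* All $k^4$ incident pairs on the $3k^3$ points are forced. This gives $k/3$ forced edges per point.

*General $m$.* Consider a 4-cycle $r,b,r',b'$ of incident pairs through a given pair $rb$. In each block, $r'$ agrees with $r$ or $b'$ agrees with $b$. This leaves at most $2k$ choices per block, so $rb$ lies on at most $(2k)^m$ such cycles.

Keep each point independently with probability $p=\frac12(2k)^{-m/2}$. An incident pair survives and is forced with probability at least
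$$p^2\big(1-p^2(2k)^m\big)=\tfrac34p^2.$$
The expected number of forced edges is thus at least $\frac34p^2k^{4m}$, while the expected number of points is $p(2^m+1)k^{3m}$. Hence some nonempty subset has $\Omega(pk^m)=\Omega(k^{m/2})$ forced edges per point.

*Choice of parameters.* Given $\varepsilon>0$, take $k=\lfloor(5\cdot10^4m^3\varepsilon)^{-1/12}\rfloor$. If $k=0$, then $\varepsilon=\Omega(1)$ and the bound follows from connectivity. Otherwise $\varepsilon\le\gamma/5$, and the construction has at most $(3k^3)^m\le\varepsilon^{-m}\le n$ points. Pad it to $n$ points with distant copies, as in Section 4.

The choice $m=1$ forces $\Omega(n\varepsilon^{-1/12})$ edges. The choice $m=\lfloor d/4\rfloor$ forces $\Omega(n\varepsilon^{-m/24})$ edges. Finally, for $\varepsilon=0$, taking $m=1$ and $k=\lfloor(n/3)^{1/3}\rfloor$ forces $\Omega(n^{4/3})$ edges. $\blacksquare$

## 7. What remains open

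For large $n$, the optimal number of edges per point is $\Theta(\log(1/\varepsilon))$ in the plane and polynomial in $1/\varepsilon$ for every $d\ge4$. In $\mathbb R^3$ our bounds are $\Omega(\log(1/\varepsilon))$ and $O(\varepsilon^{-1/2})$, and we do not know which type of growth is correct. The exact exponents for $d\ge4$ also remain open.

## References

1. I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.* 9 (1993).
2. S. Baswana, S. Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. *Random Structures Algorithms* 30 (2007).
3. S. Bhore, T. M. Chan, Z. Huang, S. Smorodinsky, C. D. Tóth. Sparse bounded hop-spanners for geometric intersection graphs. arXiv:2504.05861.
4. P. Bose, P. Carmi, M. Couture, A. Maheshwari, P. Morin, M. Smid. Spanners of complete $k$-partite geometric graphs. *SIAM J. Comput.* 38 (2009).
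5. H. Brönnimann, O. Devillers. The union of unit balls has quadratic complexity, even if they all contain the origin. INRIA research report, 1999.
6. T. M. Chan, S. Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. arXiv:2112.14829.
7. K. L. Clarkson. Approximation algorithms for shortest path motion planning. *STOC* 1987.
8. K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4 (1989).
9. E. Cohen. Size-estimation framework with applications to transitive closure and reachability. *J. Comput. System Sci.* 55 (1997).
10. G. Elekes. Sums versus products in number theory, algebra and Erdős geometry. In *Paul Erdős and his Mathematics II*, 2002.
11. T. Fung, C. D. Tóth. Bichromatic geometric spanners. *APPROX* 2026; arXiv:2607.10062.
12. J. M. Keil. Approximating the complete Euclidean graph. *SWAT* 1988.
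13. H. Le, S. Solomon. Truly optimal Euclidean spanners. *FOCS* 2019.
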